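\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The number of positive solutions in three dimensions]{Weyl-type lower bounds for the number of positive solutions of the Brezis--Nirenberg equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

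\begin{abstract}
We study positive solutions of $-\Delta u+\lambda u=u^5$ in dimension three for large $\lambda$. On every closed orientable manifold with positive first Betti number, and for every integer $k$ between $C\lambda^{1/2}$ and $c\lambda^{3/2}$, we find a solution whose energy lies between that of $k$ and of $k+1$ bubbles. This gives a number of energy levels of order at least $\lambda^{3/2}$, and no solution has energy of larger order. The same count holds for the Neumann problem in every smooth bounded domain. We also obtain unbounded multiplicity on all closed manifolds other than homology spheres, and for the Dirichlet problem in domains with a tunnel and a cavity. No symmetry or non-degeneracy is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Given a constant $\lambda>0$, we are interested in the solutions of
\begin{equation}\label{eq}
-\Delta u+\lambda u=u^5,\qquad u>0,
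\end{equation}
in one of three settings:
\begin{enumerate}
\item[(C)] on a closed connected smooth Riemannian three-manifold $(M,g)$;
\item[(N)] in a smooth bounded domain $\Omega\subset\R^3$, with $\partial_\nu u=0$ on $\partial\Omega$;
\item[(D)] in such a domain, with $u=0$ on $\partial\Omega$.
\end{enumerate}
These are the Yamabe-type equation, the critical Lin--Ni--Takagi problem, and the problem of Brezis and Nirenberg \cite{BN} with a positive potential.

The natural unit of energy comes from the bubbles
\[
B_\mu(r)=\frac{\mu^{1/2}}{(\mu^2+r^2/3)^{1/2}},\qquad -\Delta B_\mu=B_\mu^5\ \text{ on }\R^3 .
\]
They satisfy $\int|\nabla B_\mu|^2=\int B_\mu^6=S^{3/2}=:A$, where $S$ is the Sobolev constant. We measure a solution by
\[
\cN(u):=A^{-1}\int u^6 .
\]

In dimension three the loss of compactness is well understood. Li and Zhu \cite{LZ} proved that in case (C) the energy of all solutions is bounded for fixed $\lambda$. For the Dirichlet problem, the work of Druet and Laurain \cite{DL} and of K\"onig and Laurain \cite{KL} shows that an unbounded sequence of solutions converges weakly to zero and splits into finitely many bubbles. The paper \cite{KL} determines their location and blow-up rate. In particular, compactness can fail only where $\cN$ is an integer.

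These results do not say which energies occur, or how many solutions there are. The barycenter method of Bahri and Coron \cite{BC} gives one solution in case (D) if $\Omega$ is not contractible, and one in case (C) \cite{BB}. For small $\lambda$ the constant is the only solution of (C) \cite{BL}. For large $\lambda$, the results we know that give many solutions of (C), or of a Dirichlet problem, rely on symmetry; see \cite{BP,HW} for the round sphere and its caps. On spheres of higher dimension there are solutions of arbitrarily large energy \cite{CWY,VW}, which \cite{LZ} rules out in dimension three. It is therefore natural to ask how the set of energies grows with $\lambda$ when the geometry is arbitrary.

\section{Main results}

Below, $c$, $C$ and $\lambda_0$ are positive constants depending only on $(M,g)$ or on $\Omega$, and $k$ is an integer.

\begin{theorem}\label{thmC}
Consider case \textup{(C)} with $\lambda\ge\lambda_0$.
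\begin{enumerate}[(i)]
\item \textbf{A solution in every energy window.} Let $M$ be orientable with $b_1(M)>0$. For every $k$ with $C\lambda^{1/2}\le k\le c\lambda^{3/2}$ there is a solution with
\[
k\le\cN(u)\le k+1 .
\]
\item \textbf{General topology.} Let $H_1(M;\mathbb Z)\neq0$. For every $k$ with $1\le k\le c\lambda^{3/2}$ there is a solution with $k\le\cN(u)\le k+C\lambda^{1/2}$.
\item \textbf{The top of the range.} On any $M$, every solution satisfies $\cN(u)\le C\lambda^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmD}
Let $\Omega\subset\R^3$ be a smooth bounded domain and let $\lambda\ge\lambda_0$.
\begin{enumerate}[(i)]
\item \textbf{Neumann conditions.} For every $k$ with $1\le k\le c\lambda^{3/2}$, problem \textup{(N)} has a solution with $k\le\cN(u)\le k+\frac12$.
\item \textbf{Dirichlet conditions.} Let $b_1(\Omega)>0$ and $b_2(\Omega)>0$. For every $k$ with $1\le k\le c\lambda$, problem \textup{(D)} has a solution with $k\le\cN(u)\le k+C\lambda^{1/2}$.
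\end{enumerate}
\end{theorem}

Thus the number of distinct energies is at least a constant times $\lambda^{3/2}$ in part (i) of both theorems. It is at least a constant times $\lambda$ in Theorem \ref{thmC}(ii), and $\lambda^{1/2}$ in Theorem \ref{thmD}(ii).

\begin{remarks}
\begin{enumerate}[(a)]
\item The theorems hold for every large $\lambda$, including values at which the solution set is not compact. Since the solutions have different energies, they are not related by isometries. The order $\lambda^{3/2}$ is that of the number of Laplace eigenvalues below $\lambda$. Theorem \ref{thmC}(iii) is a rescaled local form of the bound in \cite{LZ}. It shows that the upper end of the range in (i) has the right order.

\item For subcritical exponents, Lin, Ni and Wei \cite{LNW} and Ao, Wei and Zeng \cite{AWZ} constructed Neumann solutions with many interior spikes, the latter up to the optimal order. Theorem \ref{thmD}(i) reaches that count at the critical exponent. For that exponent in dimension three, solutions with one interior bubble were built in \cite{DMRW} near special values of $\lambda$. Recent preprints \cite{P1,P2} study Neumann solutions of arbitrarily large energy in connection with the Lin--Ni conjecture. Theorem \ref{thmD}(i) concerns large $\lambda$ and needs no condition on the curvature of $\partial\Omega$.

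\item We do not treat integral homology spheres, and we do not expect the counts in the two parts (ii) to be optimal. We also prove no upper bound on the number of solutions.
\end{enumerate}
\end{remarks}

The proof combines two families of bubbles. Bubbles on a homologically nontrivial loop lower their total energy by interaction once there are more than $C\lambda^{1/2}$ of them. Bubbles spread over the whole manifold can be kept apart until their number is of order $\lambda^{3/2}$. We attach a homology class $x_{i,j}$ to $i$ bubbles of the first kind and $j$ of the second. If an energy window contains no solution, the vanishing of these classes propagates until all bubbles of the first kind have been exchanged for bubbles of the second. This gives a contradiction.

Removing a bubble by a cap product and a boundary map is the idea of Bahri and Coron \cite{BC}. Their argument assumes that there is no solution at all. Here solutions of lower energy exist, and Palais--Smale sequences may consist of such a solution plus bubbles. We deal with this by truncating the nonlinearity in a way compatible with moving spheres.

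\subsection{Structure of the paper}
Section \ref{sec3} analyses the truncated problem. Section \ref{sec4} contains the topological argument. Appendix \ref{appA} proves two estimates by moving spheres, and Appendix \ref{appB} constructs the test functions.

\subsection{Notation}
In cases (N) and (D) we put $M=\overline\Omega$. We fix $\lambda\ge\lambda_0\ge2$. Let $E=H^1(M)$ in cases (C) and (N), and $E=H^1_0(\Omega)$ in case (D). Set
\[
\|u\|^2=\int|\nabla u|^2+\lambda u^2,\qquad J(u)=\frac12\|u\|^2-\frac16\int u_+^6,\qquad \beta=\frac A3 .
\]
Solutions satisfy $J=\beta\cN$. We write $\sigma_u$ for the measure $A^{-1}u_+^6\,dv$, and we use the bounded Lipschitz distance between measures.

In cases (C) and (D), let $\MM=\N_0$ and let $\cD_m$ be the set of sums of $m$ unit Dirac masses on $M$. Thus $\cD_m$ is the $m$-th symmetric product of $M$. In case (N), let $\MM=\frac12\N_0$. There $\cD_m$ consists of the measures of total mass $m$ that are sums of unit Dirac masses on $M$ and half Dirac masses on $\partial\Omega$.

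\section{Asymptotic analysis of a truncated problem}\label{sec3}

For $L\in[0,\infty]$ let
\[
f_L(t)=\min\{t_+^5,Lt_+^4\},\quad F_L(t)=\int_0^tf_L,\quad J_L(u)=\frac12\|u\|^2-\int F_L(u).
\]
Then $J_L\ge J$. On $(0,\infty)$, $f_L/t^4$ is nondecreasing and $f_L/t^5$ is nonincreasing. Moreover
\begin{equation}\label{fL}
5F_L\le tf_L\le 6F_L,\qquad 6F_L(t)-tf_L(t)=\frac L5\,(t^5-L^5)_+\quad(L<\infty).
\end{equation}

\subsection{Palais--Smale sequences and compactness}

We use Struwe's global compactness theorem in the following form; see \cite{St} for (D), \cite{DHR} for (C) and \cite{GP,PT} for (N). If $J(u_j)\to b$ and $J'(u_j)\to0$, then along a subsequence
\begin{equation}\label{struwe}
u_j\rightharpoonup u_0,\qquad J'(u_0)=0,\qquad b=J(u_0)+m\beta\ \text{ for some }m\in\MM,
\end{equation}
and $\dist(\sigma_{u_j},\cD_m)\to0$ if $u_0=0$.

\begin{lemma}\label{PS}
The same conclusions hold if $L_j\to\infty$, $J_{L_j}(u_j)\to b$ and $J_{L_j}'(u_j)\to0$.
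\end{lemma}

\begin{proof}
By \eqref{fL}, $5J_L(u)-J_L'(u)u\ge\frac32\|u\|^2$, so $(u_j)$ is bounded. Put $w_j=(u_j-L_j)_+$. It suffices to show that $w_j\to0$ in $L^6$. Indeed,
\[
(u_j)_+^5-f_{L_j}(u_j)=u_j^4w_j,\qquad 0\le\tfrac16(u_j)_+^6-F_{L_j}(u_j)\le u_j^5w_j,
\]
so $(u_j)$ is then a Palais--Smale sequence for $J$.

The sequence $(w_j)$ is bounded in $E$ and tends to zero in $L^2$. Suppose it does not tend to zero in $L^6$. By the profile decomposition \cite{Ge}, applied in charts, there are $x_j$ and $\mu_j\to0$ such that a subsequence of $\mu_j^{1/2}w_j(x_j+\mu_j\,\cdot)$ has a nonzero weak limit. We may assume that $\mu_j^{1/2}u_j(x_j+\mu_j\,\cdot)$ converges weakly and almost everywhere to some $U$, and that $\mu_j^{1/2}L_j\to\ell\in[0,\infty]$. Then $(U-\ell)_+\ne0$, and in particular $\ell<\infty$.

The function $U\in\dot H^1$ solves $-\Delta U=f_\ell(U)$ on $\R^3$, or on a half-space with Dirichlet or Neumann conditions. Test with $U$ and use Pohozaev's identity, centred on the boundary in the case of a half-space. This gives
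\[
\int Uf_\ell(U)=\int|\nabla U|^2=6\int F_\ell(U).
\]
If $\ell=0$, then $U=0$. If $\ell>0$, then $U\le\ell$ by \eqref{fL}. Both contradict $(U-\ell)_+\neq0$.
\end{proof}

For exact solutions, a nonzero weak limit excludes bubbles.

\begin{proposition}\label{compact}
Let $L_j\in[1,\infty]$ and $\lambda_j\in[\lambda,\lambda+2]$. Let $(u_j)$ be a bounded sequence in $E$ of weak solutions of $-\Delta u_j+\lambda_ju_j=f_{L_j}(u_j)$ with $\inf_j\|u_j\|_2>0$. Then $(u_j)$ is bounded in $L^\infty$, and hence relatively compact in $C^1(M)$.
\end{proposition}

\begin{proof}
The $u_j$ are positive classical solutions. We may assume $u_j\to u_0\ne0$ in $L^2$. By the maximum principle,
\[
u_j\ge(-\Delta+\lambda+2)^{-1}\min\{u_j^5,1\},
\]
and the right side converges in $C^1(M)$. By the strong maximum principle and Hopf's lemma, there is $c_1>0$ such that, for large $j$, $u_j\ge c_1$ in cases (C) and (N), and $u_j\ge c_1\dist(\cdot,\partial\Omega)$ in case (D).

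Lemma \ref{harnack}(i) now bounds $u_j$ on compact subsets of the interior. In case (N) it also applies near $\partial\Omega$, after even reflection in Fermi coordinates. In case (D) the bound near $\partial\Omega$ follows from Lemma \ref{boundary}.
\end{proof}

\subsection{An auxiliary functional}

A solution plus some bubbles can still form an almost critical point at a level in $\beta\N$. A small perturbation moves such points away from these levels.

\begin{proposition}\label{aux}
Let $k\in\N$ and $k<k'\in\MM$. Suppose that \eqref{eq} has no solution with $k\le\cN(u)\le k'$, and let $\delta>0$. There are $\eta_0>0$ and a smooth function $P$ on $[0,\infty)$, with $P(0)=0$, $0\le P'\le1$ and $P'$ compactly supported, such that
\[
I_L(u):=J_L(u)+P(\|u\|_2^2)
\]
has the following properties.
\begin{enumerate}[(i)]
\item Let $\eta'>0$. For large $L$, every critical value of $I_L$ in $[k\beta,k'\beta]$ has distance less than $\eta'$ from $\beta\MM$.
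\item Let $m\in[k,k']$ be an integer and let $L$ be large. If $|I_L(u)-m\beta|$, $\|I_L'(u)\|^2$ and $\|v-u\|^2$ are all at most $\eta_0$, then $\dist(\sigma_v,\cD_m)<\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{PS} there is $s>0$ such that, for all integers $m\in[k,k']$, the conditions
\begin{equation}\label{schoice}
L\ge1/s,\quad\|u\|_2^2\le2s,\quad|J_L(u)-m\beta|\le2s,\quad\|J_L'(u)\|\le4\sqrt s
\end{equation}
imply $\dist(\sigma_u,\cD_m)<\delta/2$. Let $P_1$ be smooth and nondecreasing, equal to $0$ on $[0,s]$ and to $1$ on $[2s,\infty)$. We take $P=\eps P_1$, with $\eps\le s$ so small that $P'\le1$. We impose two more conditions on $\eps$.

First, we require that there is no $u\in E$ with
\begin{equation}\label{pert}
-\Delta u+\big(\lambda+2P'(\|u\|_2^2)\big)u=u_+^5,\qquad J(u)+P(\|u\|_2^2)\in[k\beta,k'\beta].
\end{equation}
This holds for all small $\eps$. Indeed, by hypothesis any such $u$ has $\|u\|_2^2>s$. If such functions existed along a sequence $\eps\to0$, they would be bounded in $E$. By Proposition \ref{compact} they would subconverge to a solution of \eqref{eq} with $k\le\cN\le k'$.

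Second, we require that $J(u_0)+\eps\notin\frac\beta2\mathbb Z$ for every critical point $u_0$ of $J$. This holds for almost every $\eps$. Indeed, $u_0$ is critical for the smooth functional $\frac12\|u\|^2-\frac16\int u^6$, whose Hessian is Fredholm. By local finite-dimensional reduction, Sard's theorem and the separability of $E$, the critical values form a null set.

As in Lemma \ref{PS}, a set on which $I_L$ and $I_L'$ are bounded is bounded in $E$, uniformly in $L$.

To prove (i), let $u_j$ be critical for $I_{L_j}$, with $L_j\to\infty$ and with values in $[k\beta,k'\beta]$. If $\|u_j\|_2$ did not tend to zero, Proposition \ref{compact} would give a limit satisfying \eqref{pert}. So $\|u_j\|_2\to0$, and $u_j$ is critical for $J_{L_j}$ for large $j$. By Lemma \ref{PS} the values approach $\beta\MM$.

For (ii), we claim that $\|u\|_2^2<2s$ if $\eta_0$ is small and $L$ is large. Where $\|u\|_2^2\ge2s$ we have $I_L=J_L+\eps$ and $I_L'=J_L'$. So if the claim failed, Lemma \ref{PS} would give a critical point $u_0$ violating the second condition on $\eps$. For $\eta_0\le s$ the conditions \eqref{schoice} therefore hold. Since $u\mapsto\sigma_u$ is uniformly continuous on bounded sets, (ii) follows after decreasing $\eta_0$.
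\end{proof}

For finite $L$ the functional $I_L$ has subcritical growth and a locally Lipschitz gradient. It satisfies the Palais--Smale condition.

\subsection{Adding functions without adding energy}

For $0<L<\infty$ and $u,v\in E$ define
\[
u\oplus v:=F_L^{-1}\big(F_L(u)+F_L(v)\big)\ge0 .
\]
This operation is commutative and associative. Wherever $u\oplus v\le L$, it equals $(u_+^6+v_+^6)^{1/6}$. Put $J_L^+=J_L+\|\cdot\|_2^2$ and $J^+=J_\infty^+$, so that $I_L\le J_L^+$.

\begin{lemma}\label{oplus}
The map $\oplus:E\times E\to E$ is continuous, and
\[
I_L(u\oplus v)\le I_L(u)+J_L^+(v).
\]
\end{lemma}

\begin{proof}
We may assume $u,v\ge0$. Let $w=u\oplus v$. Both $F_L/t^2$ and $f_L^2/F_L$ are increasing, the latter because $tf_L'\ge4f_L$ and $tf_L\le6F_L$. Hence $w^2\le u^2+v^2$ and $f_L(u)^2+f_L(v)^2\le f_L(w)^2$. From
\[
f_L(w)\nabla w=f_L(u)\nabla u+f_L(v)\nabla v
\]
we get $|\nabla w|^2\le|\nabla u|^2+|\nabla v|^2$. Since $0\le P'\le1$, the inequality follows. Continuity follows by dominated convergence: $\oplus$ is Lipschitz on the closed quadrant and $C^1$ off the origin, and $\nabla u=\nabla v=0$ almost everywhere on $\{u=v=0\}$.
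\end{proof}

\section{Proof of Theorems \ref{thmC} and \ref{thmD}}\label{sec4}

\subsection{The test functions}

We choose a coefficient field $\F$ and a compact connected $\F$-oriented manifold $V\subset M$ of dimension $d$ as follows.
\begin{itemize}
\item For Theorem \ref{thmC}(i), $\F=\mathbb Q$ and $V=M$.
\item For Theorem \ref{thmC}(ii), $V=M$. If $M$ is orientable, $\F=\F_p$ for a prime with $H^1(M;\F_p)\ne0$. Otherwise $\F=\F_2$.
\item In case (D), $\F=\F_2$. The boundary is disconnected since $b_2>0$, and $V\subset\Omega$ is a surface parallel and close to one of its components.
\item In case (N), $\F=\F_2$ and $V=\overline\Omega$.
\end{itemize}
In cases (C) and (D) we have $H^1(M;\F)\neq0$. We fix $\omega\in H^1(M;\F)$ and a smooth loop $\gamma:S^1\to M$ in the interior with $\langle\omega,\gamma\rangle\ne0$. In case (N) no loop is used.

The next lemma is proved in Appendix \ref{appB}. In it, $o(1)$ refers to $\mu\to0$ with $\lambda$ and $i$ fixed.

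\begin{lemma}\label{test}
For small $\mu$ and $x\in V\cup\gamma(S^1)$ there are functions $\varphi_{\mu,x}\in E$, continuous in $x$, with $0\le\varphi_{\mu,x}\le\mu^{-1/2}$ and the following properties. Write $u=\sum_{l=1}^it_l\varphi_{\mu,x_l}$ with $t_l\ge0$, where $i=1$ in case \textup{(N)}.
\begin{enumerate}[(i)]
\item $\sigma_{\varphi_{\mu,x}}-\delta_x\to0$, locally uniformly for $x$ in the interior of $M$.
\item $J^+(u)\le i\beta+o(1)$ uniformly. If $J^+(u)\to i\beta$ along a sequence with $\mu\to0$, then $t_l\to1$, the $x_l$ are eventually distinct, and $\sigma_u-\sum\delta_{x_l}\to0$.
\item In cases \textup{(C)} and \textup{(D)} there is $C_0$, independent of $\lambda$, such that for $i\ge C_0\lambda^{1/2}$ and small $\mu$,
\[
\sup\{J^+(u):t_l\ge0,\ x_l\in\gamma(S^1)\}<i\beta .
\]
\item In case \textup{(N)}, $J^+(u)\le\beta/2+o(1)$ if $x_1\in\partial\Omega$.
\end{enumerate}
\end{lemma}

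Let $\cB_i$ be the cone of nonnegative measures on $S^1$ with at most $i$ atoms. Let $CV$ be the cone $([0,\infty)\times V)/(\{0\}\times V)$ and let $Y_j$ be its $j$-th symmetric product. Put $X_{i,j}=\cB_i\times Y_j$, with $i=0$ in case (N). These spaces are homeomorphic to closed semialgebraic sets, hence are polyhedra.

Let $\cB_i^\circ$ be the set of measures with exactly $i$ atoms. Let $Y_j^\circ$ be the set of $j$ distinct points of $(0,\infty)\times\operatorname{int}V$. Then $X_{i,j}^\circ=\cB_i^\circ\times Y_j^\circ$ is a manifold of dimension $2i+(d+1)j$. It is $\F$-oriented, because $d+1$ is even unless $\F=\F_2$.

In cases (C) and (D), the complement of $\cB_i^\circ$ has codimension $2$, and that of $Y_j^\circ$ has codimension $d+1\ge3$. So there are fundamental classes $[\cB_i]$, $[Y_j]$ and $[X_{i,j}]$ in locally finite homology.

We use two scales $\mu$ and $\mu'$. For $\xi=(\nu,\{(t_l,y_l)\}_{l=1}^j)\in X_{i,j}$ we set
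\[
\Phi(\xi)=\Big(\int\varphi_{\mu,\gamma(\theta)}\,d\nu(\theta)\Big)\oplus t_1\varphi_{\mu',y_1}\oplus\dots\oplus t_j\varphi_{\mu',y_j}.
\]
For $\xi\in X_{i,j}^\circ$ let
\[
p(\xi)=\sum_{\theta\in\supp\nu}\delta_{\gamma(\theta)}+\sum_l\delta_{y_l}\in\cD_{i+j}.
\]

\subsection{Choice of constants and localization}\label{constants}

We prove all existence statements by contradiction. Assume that there is no solution with $k\le\cN\le k'$, where
\begin{itemize}
\item for Theorem \ref{thmC}(i), $k\ge C_0\lambda^{1/2}$ and $k'=i_*:=k+1$;
\item for the two parts (ii), $k'=k+i_*$ with $i_*:=\lceil C_0\lambda^{1/2}\rceil$;
\item in case (N), $k'=k+\frac12$.
\end{itemize}
From now on $m=i+j$ is an integer in $[k,k']$.

In case (N), the infimum of $(\|u\|^2+2\|u\|_2^2)/\|u\|_6^2$ is strictly less than $2^{-2/3}S$, by \cite{AM,Wa}. So we can fix a smooth $\psi>0$ with
\begin{equation}\label{psi}
b_0:=\max_{t\ge0}J^+(t\psi)<\beta/2 .
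\end{equation}

We now choose the constants in order.

\emph{The constant $\delta$.} We take $\delta$ as small as Lemmas \ref{alive} and \ref{down} require. These requirements do not involve the later choices. Proposition \ref{aux} then gives $P$ and $\eta_0$.

\emph{The constant $\eta$.} We take a small $\eta<\min\{\eta_0,\beta/4\}$, with $4\eta<\beta/2-b_0$ in case (N). We put $\beta'=\beta+\eta/(2k')$.

\emph{The constants $\mu$, $\eta'$ and $\mu'$.} We take $\mu$ small. Then we take $\eta'<\eta/(2k')$ such that, in cases (C) and (D), the supremum in Lemma \ref{test}(iii) for $i=i_*$ is at most $i_*\beta-2\eta'$. Then we take $\mu'$ small, in particular so that $J^+(t\varphi_{\mu',y})\le\beta+\eta'/k'$ for all $t$ and $y$.

\emph{The constant $L$.} Choose $T$ such that $J^+\le-(k'+2)\beta'$ at $T\varphi_{\mu',y}$, at $T\psi$, and at $\int\varphi_{\mu,\gamma}\,d\nu$ whenever $\nu$ has mass $T$. Take $L$ so large that $\Phi(\xi)\le L$ when all $t_l$ and the mass of $\nu$ are at most $T$, and that $T\psi\le L$. Along a ray, $J_L^+$ decreases once it is negative. So the upper bounds in Lemma \ref{test} and \eqref{psi} also hold for $J_L^+$. Increasing $L$, we get Proposition \ref{aux}(ii) for $I:=I_L$, and
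\begin{equation}\label{nocrit}
I\text{ has no critical value }b\in[k\beta,k'\beta]\text{ with }\dist(b,\beta\MM)\ge\eta' .
\end{equation}

Define
\begin{gather*}
W_m=\{I\le m\beta'\},\qquad W_m^-=\{I<m\beta'-\eta\},\\
\cU_m=\{u\in W_m:\dist(\sigma_u,\cD_m)<\delta\}.
\end{gather*}
By Lemmas \ref{oplus} and \ref{test}, $\Phi(X_{i,j})\subset W_m$. Also $I\circ\Phi\le-\beta$ as soon as some $t_l$ or the mass of $\nu$ is at least $T$. So $K=\{I\circ\Phi\ge m\beta'-\eta\}$ is a compact subset of the open set $O=\{I\circ\Phi>m\beta-2\eta\}\subset X_{i,j}$.

On $O$ the truncation is inactive, so the measures $\sigma$ of the summands of $\Phi$ add up. By Lemma \ref{oplus}, each summand is within $2\eta+o(1)$ of its upper bound in Lemma \ref{test}(ii). Two equal points of $CV$ would merge into one summand, which is impossible on $O$. Hence, if $\eta$, $\mu$ and $\mu'$ are small enough, we have $O\subset X_{i,j}^\circ$, and for $\xi\in O$
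\begin{equation}\label{Oprop}
|t_l-1|<\delta,\qquad \dist(\sigma_v,p(\xi))<\delta\ \text{ whenever }\|v-\Phi(\xi)\|^2\le\eta .
\end{equation}

Let $[O]\in H_*(O,O\setminus K)$ be the orientation class, and set
\[
\hat x_{i,j}=\Phi_*[O]\in H_*(\cU_m,\cU_m\cap W_m^-).
\]
Let $x_{i,j}$ be its image in $H_*(W_m,W_m^-)$. In cases (C) and (D), excision shows that $x_{i,j}=\Phi_*[X_{i,j}]$.

\begin{lemma}\label{local}
If $x_{i,j}=0$, then $\hat x_{i,j}=0$.
\end{lemma}

\begin{proof}
Let $\Psi_t$ be the negative gradient flow of $I$, cut off at negative levels. Let $u\in W_m$ and $t\le1$, and suppose $\Psi_tu\notin W_m^-$. Then $\int_0^t\|I'(\Psi_su)\|^2ds\le\eta$, so the trajectory up to time $t$ has length at most $\sqrt\eta$. If $t=1$, it also contains a point where $\|I'\|^2\le\eta$.

By Proposition \ref{aux}(ii), $\Psi_1$ therefore maps $(W_m,W_m^-)$ into $(\cU_m\cup W_m^-,W_m^-)$. By \eqref{Oprop}, the whole homotopy $\Psi_t\circ\Phi$, $0\le t\le1$, maps $(O,O\setminus K)$ into this pair. Hence $(\Psi_1)_*x_{i,j}=\Phi_*[O]$ in $H_*(\cU_m\cup W_m^-,W_m^-)$. By excision this group is $H_*(\cU_m,\cU_m\cap W_m^-)$.
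\end{proof}

\subsection{Properties of the classes $x_{i,j}$}

\begin{lemma}\label{alive}
If $k\le c\lambda^{d/2}$, then $x_{0,k}\ne0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a partition of unity.} If $d=3$, choose $k$ disjoint interior balls of radius $C\lambda^{-1/2}$. Let $\Sigma_l$ be their centres and let $h_l$ be coordinates centred there.

In case (D), fix an embedded tube $D^2\times[0,1]\subset\overline\Omega$ which joins two boundary components and meets $V$ in one cross-section. Choose $k$ disjoint discs of radius $C\lambda^{-1/2}$ in the interior of $D^2$, and consider the tubes over them. Let $\Sigma_l$ be their axes and let $h_l$ be the centred $\R^2$-valued coordinates.

In either case there is room for $k\le c\lambda^{d/2}$. For large $C$ there are smooth $\chi_0,\dots,\chi_k\ge0$ with
\[
\sum_{l=0}^k\chi_l^2=1,\qquad\sum_{l=0}^k|\nabla\chi_l|^2\le\lambda/2,
\]
where for $l\ge1$ the function $\chi_l$ is supported in the $l$-th ball or tube and equals $1$ near $\Sigma_l$. Define $G:E\to\R^{(d+1)k}$ by
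\[
G(u)=\Big(\int\chi_l^6\,d\sigma_u-1,\ \int h_l\chi_l^6\,d\sigma_u\Big)_{l=1}^k .
\]

\emph{Step 2: if $G(u)=0$ and $\dist(\sigma_u,\cD_k)<\delta$, then $I(u)\ge k\beta$.} A measure in $\cD_k$ for which the expressions in $G$ vanish has exactly one unit atom on each $\Sigma_l$. By compactness, $\sigma_u$ approaches the set of these measures as $\delta\to0$. In particular $\sigma_u(\supp\chi_0)$ is small.

The IMS localization formula gives
\[
\|u\|^2\ge\sum_{l=0}^k\int|\nabla(\chi_lu)|^2+\frac\lambda2(\chi_lu)^2\ge S\sum_{l=1}^k\|\chi_lu\|_6^2+c\|\chi_0u\|_6^2 .
\]
In case (C) we used the Hebey--Vaugon inequality $S\|v\|_6^2\le\int|\nabla v|^2+C\int v^2$ \cite{HV}, with $\lambda_0\ge2C$. Since $1-\chi^6\le3(1-\chi^2)$ for $0\le\chi\le1$,
\[
\int u_+^6\le kA+3\int\chi_0^2u_+^6\le kA+3\|\chi_0u\|_6^2\,\big(A\,\sigma_u(\supp\chi_0)\big)^{2/3}.
\]
Moreover $S\|\chi_lu\|_6^2\ge SA^{1/3}=A$. For small $\delta$ we conclude that $I(u)\ge J(u)\ge kA/2-kA/6=k\beta$.

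\emph{Step 3: a degree computation.} By Step 2, $G$ does not vanish on $\cU_k\cap W_k^-$. So $G_*\hat x_{0,k}\in\F$ is defined, and it is the degree of $G\circ\Phi$ on $O$.

Let $y_l^*$ be the point of $V\cap\Sigma_l$, and let $Q$ be a small fixed closed ball around $\xi^*=\{(1,y_l^*)\}$ in $Y_k^\circ$. By \eqref{Oprop} and the compactness argument above, all zeros of $G\circ\Phi$ in $O$ lie in the interior of $Q$ if $\delta$ is small. As $\mu'\to0$, the map $G\circ\Phi$ converges uniformly on $Q$ to
\[
\big(t_l^6-1,\ t_l^6h_l(y_l)\big)_{l=1}^k .
\]
This map has the single nondegenerate zero $\xi^*$. So for small $\mu'$ the degree on $Q$ is $\pm1$. The zeros in $Q$ are then close to $\xi^*$, and so they lie in $K$ by Step 2. Thus the degree on $O$ is $\pm1$, and Lemma \ref{local} gives $x_{0,k}\ne0$.
\end{proof}

The next three lemmas concern cases (C) and (D).

\begin{lemma}\label{dead}
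We have $x_{i_*,k'-i_*}=0$.
\end{lemma}

\begin{proof}
By the choice of $\eta'$ and $\mu'$, the map $\Phi$ sends $X_{i_*,k'-i_*}$ into $\{I\le k'\beta-\eta'\}$. By \eqref{nocrit}, the gradient flow deforms this set into $W_{k'}^-$.
\end{proof}

\begin{lemma}\label{down}
Let $k\le i+j<k'$. If $x_{i+1,j}=0$, then $x_{i,j}=0$.
\end{lemma}

\begin{proof}
Write $m=i+j$ and $X=X_{i+1,j}$. Represent $\omega$ by a map into a topological abelian group of type $K(\F,1)$, and sum this map over the points of a configuration. This gives a class $\bar\omega\in H^1(\cD_{m+1};\F)$. On a loop of configurations, $\bar\omega$ equals $\omega$ evaluated on the cycle traced out by the points.

The compact polyhedron $\cD_{m+1}$ is a retract of a neighbourhood in the space of measures, and sufficiently close maps into it are homotopic. So for small $\delta$, retracting $\sigma_u$ defines a map $\pi:\cU_{m+1}\to\cD_{m+1}$, and $\pi\circ\Phi\simeq p$ on $O$ by \eqref{Oprop}. By Lemma \ref{local},
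\[
\Phi_*(p^*\bar\omega\cap[O])=\pi^*\bar\omega\cap\hat x_{i+1,j}=0 .
\]
Let $\zeta=p^*\bar\omega\cap[X^\circ]$, a locally finite homology class of the pair $(X,X\setminus X^\circ)$. Since $\Phi(X\setminus K)\subset W_{m+1}^-$, we have shown that
\begin{equation}\label{zeta}
\Phi_*\zeta=0\quad\text{in }H_*(W_{m+1},W_{m+1}^-).
\end{equation}

We compute $\partial\zeta$. We have $p^*\bar\omega=\omega'\times1+1\times\omega''$, with $\omega'$ on $\cB_{i+1}^\circ$ and $\omega''$ on $Y_j^\circ$. Hence, up to signs,
\[
\zeta=(\omega'\cap[\cB_{i+1}^\circ])\times[Y_j^\circ]+[\cB_{i+1}^\circ]\times(\omega''\cap[Y_j^\circ]).
\]
The class $\omega''\cap[Y_j^\circ]$ has codimension one, while $Y_j\setminus Y_j^\circ$ has codimension at least three. So it extends to a cycle of $Y_j$, and the second term has no boundary.

On a loop in $\cB_{i+1}^\circ$, the class $\omega'$ equals $\langle\omega,\gamma\rangle$ times the total winding number of the atoms. This winding number is the intersection number with the hypersurface $Z=\{\nu:\theta_0\in\supp\nu\}$, where $\theta_0\in S^1$ is fixed. By Poincar\'e duality, $\omega'\cap[\cB_{i+1}^\circ]=\pm\langle\omega,\gamma\rangle[Z]$. The proper map
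\[
[0,\infty)\times\cB_i\to\cB_{i+1},\qquad(s,\nu)\mapsto\nu+s\delta_{\theta_0},
\]
sends the preimage of $\cB_{i+1}^\circ$ homeomorphically onto $Z$. Therefore $\partial[Z]=\pm[\cB_i]$, and
\[
\partial\zeta=\pm\langle\omega,\gamma\rangle[X_{i,j}].
\]

Apply the boundary map of the triple $(W_{m+1},W_{m+1}^-,W_m^-)$ to \eqref{zeta}. We find that $x_{i,j}$ vanishes in $H_*(W_{m+1}^-,W_m^-)$. By \eqref{nocrit}, $W_m$ is a deformation retract of $W_{m+1}^-$. Hence $x_{i,j}=0$.
\end{proof}

\begin{lemma}\label{up}
Let $k\le i+j<k'$. If $x_{i,j}=0$, then $(j+1)\,x_{i,j+1}=0$.
\end{lemma}

\begin{proof}
We have $J_L^+(t\varphi_{\mu',y})\le\beta'$, and this quantity is negative for $t\ge T$. By Lemma \ref{oplus}, the formula $(u,(t,y))\mapsto u\oplus t\varphi_{\mu',y}$ defines a map of pairs
\[
(W_m,W_m^-)\times(CV,\{t\ge T\})\to(W_{m+1},W_{m+1}^-).
\]
The natural map $Y_j\times CV\to Y_{j+1}$ is proper and has degree $j+1$. So the product $x_{i,j}\times[CV]$ is sent to $(j+1)\,x_{i,j+1}$.
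\end{proof}

\subsection{Proof of Theorem \ref{thmC} and of Theorem \ref{thmD}(ii)}

For Theorem \ref{thmC}(i) we have $\F=\mathbb Q$, so the factor $j+1$ is invertible. Lemma \ref{dead} gives $x_{k+1,0}=0$. Applying Lemmas \ref{down} and \ref{up} in turn, we find that
\[
x_{k,0},\quad x_{k,1},\quad x_{k-1,1},\quad x_{k-1,2},\quad\dots,\quad x_{1,k},\quad x_{0,k}
\]
all vanish. This contradicts Lemma \ref{alive}.

For the two parts (ii), Lemma \ref{dead} gives $x_{i_*,k}=0$. Applying Lemma \ref{down} $i_*$ times gives $x_{0,k}=0$. This again contradicts Lemma \ref{alive}, with $d=3$ in case (C) and $d=2$ in case (D).

For Theorem \ref{thmC}(iii), replace $g$ by $\lambda g$ and $u$ by $\lambda^{-1/4}u$. This preserves $\int u^6$ and turns the equation into $-\Delta u+u=u^5$. For large $\lambda_0$, the metric on every ball $B(x,4)$ is smoothly close to the Euclidean one. The Green's function of $-\Delta+1$ on that ball gives $\int_{B(x,1)}u^5\le C\inf_{B(x,3)}u$. By Lemma \ref{harnack}(ii),
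\[
\int_{B(x,1)}u^6\le C\sup_{B(x,1)}u\,\inf_{B(x,3)}u\le C .
\]
The rescaled manifold is covered by $C\lambda^{3/2}$ unit balls, and the claim follows. \qed

\subsection{Proof of Theorem \ref{thmD}(i)}

Now $Y_k$ is a pseudomanifold with boundary. Let $R\subset Y_k$ be the set where some point lies in the cone over $\partial\Omega$ or has $t_l\ge T$. Then $x_{0,k}$ is the image under $\Phi$ of the fundamental class of $(Y_k,R)$. By Lemma \ref{test}(iv), $I\circ\Phi\le(k-\frac12)\beta+\eta$ on $R$ for small $\mu'$.

Consider the homotopy $\Phi\oplus t\psi$, $0\le t\le T$. By Lemma \ref{oplus} it stays in $\{I\le k\beta'+b_0\}$. On $R$ its energy is at most $(k-\frac12)\beta+\eta+b_0<k\beta-3\eta$, and at $t=T$ its energy is negative everywhere. So $x_{0,k}$ vanishes in $H_*(\{I\le k\beta'+b_0\},W_k^-)$.

By \eqref{nocrit} there is no critical value in $[k\beta',k\beta'+b_0]$. Hence $x_{0,k}=0$, which contradicts Lemma \ref{alive}. \qed

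\appendix

\section{Two estimates by moving spheres}\label{appA}

The first lemma is a Harnack inequality of Schoen's type. Its proof uses moving spheres with a correction term, as in \cite{CL,LZh}. We write $B(r)$ for the ball of radius $r$ about the origin of $\R^3$.

\begin{lemma}\label{harnack}
Let $g_j$ be metrics on $B(3)$ which are uniformly positive definite and bounded in $C^\infty$. Let $\lambda_j\ge0$ be bounded, let $L_j\in[1,\infty]$, and let $u_j>0$ solve $-\Delta_{g_j}u_j+\lambda_ju_j=f_{L_j}(u_j)$.
\begin{enumerate}[(i)]
\item If $\inf_j\inf_{B(3)}u_j>0$, then $(u_j)$ is bounded on $B(1)$. This remains true if $g_j$ and $u_j$ arise by even reflection, in Fermi coordinates, from such metrics and from Neumann solutions on a half-ball.
\item If $L_j=\infty$, then $\sup_{B(1)}u_j\cdot\inf_{B(3)}u_j$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Blow-up.} Suppose that the quantity in question tends to infinity. Let $x_j$ maximize $(2-|x|)u_j(x)$ on $B(2)$. Put
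\[
H_j=u_j(x_j)\ge\tfrac12\sup_{B(1)}u_j\to\infty,\qquad\mu_j=\big(H_j/f_{L_j}(H_j)\big)^{1/2}\le H_j^{-3/2}.
\]
We use normal coordinates at $x_j$. In the reflected case we use instead affine coordinates in which $g_j(x_j)$ is the identity. Let $v_j(y)=u_j(x_j+\mu_jy)/H_j$. Since $(2-|x_j|)/\mu_j\to\infty$, we have $v_j\le2$ on any compact set for large $j$. Moreover
\[
\mathcal P_jv_j=h_j(v_j),\qquad h_j(t)=f_{L_j}(H_jt)/f_{L_j}(H_j),
\]
where $\mathcal P_j$ is the rescaled operator $-\Delta_{g_j}+\lambda_j$. The $h_j$ are nondecreasing and uniformly locally Lipschitz, and $h_j/t^5$ is nonincreasing.

By Schauder estimates, applied on each side in the reflected case, $(v_j)$ is bounded in $C^{1,1}_{\rm loc}$. A subsequence converges to a positive solution of $-\Delta v=h(v)$ with $v(0)=1=h(1)$. In particular, $v$ is not constant.

\emph{The correction term.} Fix $y_0\in\R^3$ and put $\rho=|y-y_0|$. Let $(\eps_j,a)=(\mu_j^2,1)$ in the smooth case and $(\eps_j,a)=(\mu_j,\frac14)$ in the reflected case. Let $R_j=\theta/\mu_j$ with $\theta$ small and fixed. Let $r$ range over a fixed interval $[r_0,r_1]\subset(0,\infty)$. For large $j$,
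\begin{equation}\label{barrier}
\mathcal P_j(\rho^a-r^a)\le-c\rho^{a-2}\qquad\text{for }r\le\rho\le R_j .
\end{equation}
On the same region, $|(\mathcal P_j+\Delta)\phi|\le C\eps_j\rho^{a-2}$ whenever $|D^l\phi|\le C\rho^{-1-l}$ for $l\le2$. This applies to $1/\rho$ and to the Kelvin transform
\[
v_j^r(y)=\frac r\rho\,v_j\Big(y_0+\frac{r^2(y-y_0)}{\rho^2}\Big).
\]
Since $h_j/t^5$ is nonincreasing, we get $\mathcal P_jv_j^r\le h_j(v_j^r)+C\eps_j\rho^{a-2}$. Hence, for a large constant $C_1$ independent of $j$, the function
\[
w_j^r=v_j-v_j^r-C_1\eps_j(\rho^a-r^a)
\]
satisfies $\mathcal P_jw_j^r\ge h_j(v_j)-h_j(v_j^r)$. We also have
\begin{equation}\label{outer}
\inf v_j\big/\big(R_j^{-1}+\eps_jR_j^a\big)\to\infty .
\end{equation}
In (i) this holds because $H_j\mu_j^{3/4}\to0$. In (ii) it holds because $H_j\mu_j=1/H_j$ and $H_j\inf u_j\to\infty$.

\emph{Starting the spheres.} There is $\rho_1>0$ such that $\partial_\rho(\rho^{1/2}v_j)\ge c$ for $\rho\le\rho_1$. For $r_0<\rho_1$ this gives $v_j-v_j^{r_0}\ge c(\rho-r_0)$ on $r_0\le\rho\le\rho_1$, so $w_j^{r_0}\ge0$ there for large $j$.

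On $\rho_1\le\rho\le R_j$, compare $v_j$ with the subsolution $c_2/\rho+C\eps_j(\rho^a-\rho_1^a)$, using \eqref{barrier} and \eqref{outer}. This gives $v_j\ge c_2/\rho$, with $c_2$ independent of $r_0$. So $v_j\ge2v_j^{r_0}$ there if $r_0\le c_2/4$. By \eqref{outer}, $w_j^{r_0}\ge0$ on the whole annulus.

\emph{Moving the spheres.} Suppose $w_j^r\ge0$ on $r\le\rho\le R_j$. Then $v_j\ge v_j^r$, so $\mathcal P_jw_j^r\ge0$. By \eqref{outer}, $w_j^r>0$ on the outer sphere. Hence $w_j^r>0$ for $\rho>r$, and $\partial_\rho w_j^r>0$ on $\rho=r$ by Hopf's lemma. So the inequality persists for slightly larger $r$, and therefore holds for all $r\in[r_0,r_1]$.

In the limit, $v\ge v^r$ on $\rho\ge r$ for all $r>0$ and all $y_0$. Differentiating at $\rho=r$ gives $v(y)+2(y-y_0)\cdot\nabla v(y)\ge0$ for all $y$ and $y_0$. Thus $\nabla v=0$, a contradiction.
\end{proof}

The second lemma adapts the boundary reflection argument of \cite{FLN}. The linear term has the wrong sign for that argument, and the lower bound on $u$ compensates for this.

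\begin{lemma}\label{boundary}
Let $u\in H_0^1(\Omega)$ solve $-\Delta u+\lambda'u=f_L(u)$, where $0\le\lambda'\le C_1$. Assume $\|u\|_6\le C_1$ and $u\ge c_1\dist(\cdot,\partial\Omega)$. There is $\tau>0$, depending only on $\Omega$, $c_1$ and $C_1$, such that
\[
\sup_\Omega u\le2\sup\{u(x):\dist(x,\partial\Omega)\ge\tau\}.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ have exterior tangent balls of radius $2r_0$. Fix $x_0\in\partial\Omega$, let $B(o,r_0)$ be the exterior ball tangent there, and put $\rho=|x-o|$. For $r_0<r\le r_0+\tau$ let $\Omega_r=\Omega\cap B(o,r)$.

For small $\tau$ this cap is close to $x_0$, where $\dist(\cdot,\partial\Omega)$ increases along the rays from $o$ with slope at least $\frac12$. So inversion in $\partial B(o,r)$ maps $\Omega_r$ into $\Omega$. Let $u^r$ be the corresponding Kelvin transform and let $w=u^r-u$. Then $w\ge c_1(r-\rho)$ on $\partial\Omega_r$. Since $f_L/t^5$ is nonincreasing,
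\[
(-\Delta+\lambda')w\ge f_L(u^r)-f_L(u)-C\tau u^r\quad\text{in }\Omega_r .
\]

Suppose $w\ge0$ in $\Omega_r$. Let $z\in H_0^1(B(o,r))$ solve $-\Delta z=C\tau u^r1_{\Omega_r}$. Since $\|u^r\|_{L^6(\Omega_r)}\le C_1$, the $W^{2,6}$ estimate gives $0\le z\le C\tau(r-\rho)$. For a large constant $\kappa$, the function $\phi=e^{\kappa(r-\rho)}-1$ satisfies $(-\Delta+\lambda')\phi\le0$ in $\Omega_r$. If $\kappa\tau\le1$, then $\kappa(r-\rho)\le\phi\le2\kappa(r-\rho)$. The maximum principle gives $w+z\ge c_1\phi/(2\kappa)$. For small $\tau$ we obtain
\[
w\ge\tfrac14c_1(r-\rho)\quad\text{in }\Omega_r .
\]

Since $u\in C^1(\overline\Omega)$, the quotient $w/(r-\rho)$ is continuous in $(x,r)$ up to $\rho=r$, where it equals $2\partial_\rho u+u/\rho$. It is positive at points of $\partial\Omega$, and hence on the whole cap for $r$ near $r_0$. By the estimate just proved, it stays positive for all $r\le r_0+\tau$. So $\rho^{1/2}u$ increases along the inner normal at $x_0$ up to distance $\tau$. Taking $\tau\le r_0$ gives the claim.
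\end{proof}

\section{Some computations}\label{appB}

\begin{proof}[Proof of Lemma \ref{test} in cases \textup{(C)} and \textup{(D)}]
\emph{Definition.} Let $r=\lambda^{-1/2}$, $\rho=\dist(x,\cdot)$ and $B=B_\mu(\rho)$. For large $\lambda_0$, on $\{\rho<r\}$ we have $\Delta\rho\ge1/\rho$ and
\[
(-\Delta+\lambda+2)B\le B^5+2\lambda B\le B^5+4\lambda\mu^{1/2}/\rho .
\]
Define
\[
\varphi=\varphi_{\mu,x}=\big(B-\mu^{1/2}(6\sqrt\lambda-4\lambda\rho)\big)_+\,1_{\{\rho<r\}} .
\]
The expression in the outer parentheses is negative at $\rho=r$. So $\varphi\in E$ and $0\le\varphi\le B$. Kato's inequality gives
\[
(-\Delta+\lambda+2)\varphi\le B^51_{\{\rho<r\}}.
\]
As $\mu\to0$ we have $\|\varphi\|^2\to A$ and $\|\varphi\|_2\to0$, and (i) holds.

For small $\mu$ we have $\varphi\ge B/2$ on $\{\rho\le r/10\}$. Let $q=B^5/\varphi$ there and $q=0$ elsewhere. Then
\[
(-\Delta+\lambda+2)\varphi\le q\varphi+O(\mu^{5/2}).
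\]
On $\{\rho\le r/10\}$ we have $B^6\le q^{3/2}\le B^6+C\sqrt{\lambda\mu}\,B^5$. Therefore
\[
\int q^{3/2}\le A+C\mu\sqrt\lambda .
\]
Here $c$ and $C$ are independent of $\lambda$ and $i$, while the $O$-terms may depend on both.

\emph{The basic inequality.} We use Jensen's inequality as in \cite{BC}. By continuity we may assume that all $t_l>0$. Put $\theta_l=t_l\varphi_l/u$ where $u>0$. Since $t_l\le C\|u\|_6$, the inequalities of H\"older and Jensen give
\begin{align*}
\|u\|^2+2\|u\|_2^2&\le\int u^2\sum_l\theta_lq_l+O(\mu^{5/2})\|u\|_6^2\\
&\le\Big[\Big(\sum_l\int\theta_lq_l^{3/2}\Big)^{2/3}+O(\mu^{5/2})\Big]\|u\|_6^2 .
\end{align*}
Maximizing $J^+$ along the ray through $u$, we obtain
\begin{equation}\label{jensen}
3J^+(u)\le iA+Ci\mu\sqrt\lambda-\sum_l\int_{\{\rho_l<\mu\}}(1-\theta_l)B_l^6+O(\mu^{5/2}).
\end{equation}
If $l\neq n$ and $t_l\le t_n$, then $1-\theta_l\ge\varphi_n/(\varphi_l+\varphi_n)$. If also $\dist(x_l,x_n)\le r/20$, it follows that
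\begin{equation}\label{pair}
\int_{\{\rho_l<\mu\}}(1-\theta_l)B_l^6\ge\frac{c\mu}{\mu+\dist(x_l,x_n)} .
\end{equation}

\emph{Proof of (ii).} The upper bound follows from \eqref{jensen}. Suppose $J^+(u)\to i\beta$. Then the $t_l$ are bounded, and \eqref{pair} forces $\dist(x_l,x_n)/\mu\to\infty$ for $l\ne n$. So the bubbles decouple:
\[
J^+(u)=A\sum_l\Big(\frac{t_l^2}2-\frac{t_l^6}6\Big)+o(1),\qquad\sigma_u-\sum_lt_l^6\delta_{x_l}\to0 .
\]
Hence $t_l\to1$.

\emph{Proof of (iii).} Let $\ell$ be the length of $\gamma$. Order the points along $\gamma$ and form $\lfloor i/2\rfloor\ge i/3$ disjoint consecutive pairs. Their distances sum to at most $\ell$. So at least $i/8$ pairs have distance at most $8\ell/i$, which is at most $r/20$ if $C_0$ is large. By \eqref{jensen} and \eqref{pair}, for small $\mu$,
\[
3J^+(u)\le iA+i\mu\Big(C\sqrt\lambda-\frac{c\,i}\ell\Big)+O(\mu^{5/2}).
\]
This is less than $iA$ if $i\ge C_0\sqrt\lambda$ with $C_0$ large, and $\mu$ is small.
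\end{proof}

\begin{proof}[Proof of Lemma \ref{test} in case \textup{(N)}]
Let $\varphi_{\mu,x}$ be the restriction of $B=B_\mu(|\cdot-x|)$ to $\Omega$. Then (i) is clear. For $x\in\overline\Omega$ and $y\in\partial\Omega$ we have $(y-x)\cdot\nu(y)\ge-C|y-x|^2$. Hence
\[
\int_\Omega|\nabla B|^2-\int_\Omega B^6=-\frac1{3\mu}\int_{\partial\Omega}B^4\,(y-x)\cdot\nu\le C\mu\log\frac1\mu .
\]
Let $\vartheta=A^{-1}\int_\Omega B^6$, so that $\frac12-o(1)\le\vartheta\le1$. Since $\int_\Omega B^2\to0$,
\[
J^+(t\varphi_{\mu,x})\le\vartheta A\Big(\frac{t^2}2-\frac{t^6}6\Big)+o(1)\,t^2 .
\]
This is at most $\vartheta\beta+o(1)$, and it can approach $\beta$ only if $\vartheta\to1$ and $t\to1$. That proves (ii). For $x\in\partial\Omega$ we have $\vartheta\to\frac12$, which proves (iv).
\end{proof}

\end{document}
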